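\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\WML}{\textsc{WML}}
\newcommand{\MSL}{\textsc{MSL}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}

\title{Optimum labelings for temporal connectivity\\ with edge costs and terminals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that every edge of an undirected graph has a price, which is paid for each time-label that the edge receives. What is the cheapest labeling that makes the graph temporally connected? This is the gossip problem with costs, also called \textsc{Weighted Minimum Labeling} (\WML). Polynomial-time algorithms were known for unit costs and for cactus graphs. We prove three results. (i)~\WML\ can be solved in polynomial time on all graphs, for arbitrary nonnegative costs. This follows from a normal form: the labels of every temporally connected graph can be rescheduled so that information is gathered along a forest, exchanged across one edge or around one subdivided four-cycle, and spread along a second forest. (ii)~If only a set of terminals has to be connected, then every labeling costs at least twice as much as a minimum Steiner tree, minus twice the largest cost of a label. This extends the classical $2n-4$ bound to costs and terminals. (iii)~With unit costs this bound is attained on graphs of arbitrarily large girth. This refutes the structural lemma on which the fixed-parameter algorithm of Klobas, Mertzios, Molter and Spirakis for \textsc{Minimum Steiner Labeling} is based.
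\end{abstract}

\section{Introduction}

In many networks a link is available only at scheduled times, and every activation has to be paid for. The standard model for such networks goes back to Kempe et al.~\cite{KKK}.

\begin{definition}[temporal graph, temporal path]
A \emph{temporal graph} is a pair $(G,\lambda)$, where $G=(V,E)$ is an undirected graph and $\lambda$ assigns a finite set of integer \emph{labels} to each edge. A \emph{temporal path} is a path of $G$ with a choice of one label per edge that increases strictly along the path. The temporal graph is \emph{temporally connected} if each vertex has a temporal path to each other vertex.
\end{definition}

The basic design question is how cheaply a given graph can be made temporally connected~\cite{AGMS}. Klobas et al.~\cite{KMMS} observed that, when all labels have the same price, this is the gossip problem. Thus $2n-4$ labels are necessary~\cite{BS,HMS}, they suffice exactly when the graph contains a $C_4$~\cite{Bumby,KS}, and otherwise $2n-3$ labels suffice.

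Less is known when edges have different prices. If calls carry information in one direction only, the optimum is twice the cost of a minimum spanning tree~\cite{WS}. A label, however, serves both directions at once. For this case Hovav~\cite{Hovav} recently gave exact algorithms for trees, cycles and cactus graphs, and showed that an optimum may need three labels on one edge. To our knowledge, the complexity on general graphs was open.

One obstacle is that it is hard to tell which numbers of labels on the edges are feasible. A multigraph is \emph{label-connected} if one label per edge can make it temporally connected. G\"obel et al.~\cite{GCV} proved that recognizing such graphs is NP-complete. They also showed that two spanning trees sharing at most one edge are sufficient, that two spanning trees sharing at most two edges are necessary, and they characterized the label-connected simple graphs with $2n-4$ edges; see also~\cite{CDM}. Klasing et al.~\cite{KMMMS} have recently studied the recognition problem further. We use none of their results, although our structural statement may overlap with that work.

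Klobas et al.~\cite{KMMS} also introduced \textsc{Minimum Steiner Labeling} (\MSL), in which only a set $R$ of terminals has to be connected. They claimed that some optimum always labels a tree, or a tree with one more edge closing a $C_4$. From this they derived a fixed-parameter algorithm for the parameter $|R|$.

\medskip\noindent\textbf{Our contribution and road-map.}
Section~\ref{sec:wml} contains our main result: \WML\ can be solved with $O(|E|^4)$ arithmetic operations (Theorem~\ref{thm:alg}). We obtain it by characterizing all label-connected multigraphs (Theorem~\ref{thm:normal}). Besides two spanning trees, only one further configuration is needed, namely a subdivided four-cycle with two forests. The proof does not assume the four-cycle theorems of~\cite{Bumby,KS,GCV}.

In Section~\ref{sec:steiner} we turn to terminals. We prove a lower bound for arbitrary costs and arbitrary sets of senders and receivers (Theorem~\ref{thm:lower}). It implies that the optimum of \MSL\ is $2s-1$ or $2s-2$, where $s$ is the size of a minimum Steiner tree. We then show that $2s-2$ occurs in graphs with no short cycle (Theorem~\ref{thm:counter}). Hence the structural claim of~\cite{KMMS} is false and the algorithm given there can return a wrong answer. Our bound recovers that algorithm up to one label. We do not decide whether the exact problem is in FPT.

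\section{Preliminaries and notation}\label{sec:prelim}

Throughout, $G=(V,E)$ is connected, has at least two vertices, and has edge costs $w\colon E\to\mathbb{Q}_{\ge0}$. The \emph{cost} of a labeling is $w(\lambda)=\sum_e w(e)|\lambda(e)|$. For $R\subseteq V$, let $\st(R)$ be the least cost of a connected subgraph containing $R$.

\medskip
\noindent\fbox{\begin{minipage}{0.46\textwidth}
\textsc{Weighted Min.~Labeling} (\WML)\\[2pt]
\textbf{Input:} A graph $G$ with costs $w$.\\
\textbf{Task:} Find a cheapest $\lambda$ such that $(G,\lambda)$ is temporally connected.
\end{minipage}}
\hfill
\fbox{\begin{minipage}{0.46\textwidth}
\textsc{Min.~Steiner Labeling} (\MSL)\\[2pt]
\textbf{Input:} A graph $G$ and a set $R\subseteq V$.\\
\textbf{Task:} Use the fewest labels to obtain temporal paths between all ordered pairs in $R$.
\end{minipage}}
\medskip

There is no bound on the age, that is, on the largest label. Hence giving edges traversal times, as in~\cite{Hovav}, does not change the optimum.

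A \emph{scheme} is a finite sequence of \emph{calls}, each between two vertices. We also regard it as a multigraph. Every vertex starts with its own \emph{item}, and in a call both ends learn all items known to either end. Vertex $u$ \emph{reaches} $v$ if $v$ finally knows the item of $u$. In a \emph{gossip scheme} every vertex reaches every vertex. Sorting the labels of a labeling, with ties broken arbitrarily, gives a scheme of the same cost and destroys no temporal path. Conversely, numbering the calls gives a labeling. So we work with schemes.

We write $c\preceq c'$ if there is a subsequence of calls from $c$ to $c'$ in which consecutive calls share a vertex. A \emph{reordering} keeps the order of the calls at every vertex, and so it preserves $\preceq$. Reversing a scheme reverses reachability. Identifying vertices and deleting loops preserves reachability.

\begin{lemma}\label{lem:count}
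Let $I,O$ be nonempty vertex sets. If every vertex of $I$ reaches every vertex of $O$, then the scheme has at least $|I|+|O|-4$ calls.
\end{lemma}

This is the known bound for set-to-set broadcasting~\cite{RL,LC}. It also follows from Theorem~\ref{thm:lower}, whose proof is independent of Section~\ref{sec:wml}.

A gossip scheme on $n$ vertices is \emph{tight} if it has $2n-4$ calls. Then $n\ge4$, since two and three vertices need one and three calls. A call $c$ is \emph{early} if every vertex has a call $c'\succeq c$, and \emph{late} if every vertex has a call $c'\preceq c$. In a gossip scheme, the first call of each vertex is early and its last call is late.

\begin{observation}\label{obs:both}
No call of a tight scheme is both early and late.
\end{observation}
\begin{proof}
For such a call $c$, the calls $\preceq c$ and the calls $\succeq c$ would form two connected spanning subgraphs sharing only $c$. These have at least $2n-3$ calls together.
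\end{proof}

\begin{lemma}[Nash-Williams~\cite{NW}]\label{lem:nw}
If a multigraph has $2n-2$ edges and every nonempty vertex set $X$ spans at most $2|X|-2$ edges, then it is the union of two edge-disjoint spanning trees.
\end{lemma}

\subsection{Two ways of connecting a graph}

For $U\subseteq V$, a \emph{$U$-forest} is a spanning forest with exactly one vertex of $U$ in each component. With one call per edge, it can \emph{gather} all items into $U$, or \emph{spread} information from $U$ to all vertices.

\begin{definition}
An \emph{edge scheme} gathers along an $\{x,y\}$-forest, calls the edge $xy$, and spreads along an $\{x,y\}$-forest. A \emph{square scheme} has five phases:
\begin{enumerate}
\item gather along an $\{x_1,x_2,x_3,x_4\}$-forest;
\item call the edges $x_1x_2$ and $x_3x_4$;
\item for each $i$, call the edges of a path from $x_i$ to $y_i$ in order, where $x_i=y_i$ is allowed;
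\item call the edges $y_2y_3$ and $y_4y_1$;
\item spread along a $\{y_1,y_2,y_3,y_4\}$-forest.
\end{enumerate}
\end{definition}

Both are gossip schemes. Indeed, after the third phase, $y_1$ and $y_2$ know everything gathered at $x_1,x_2$, while $y_3$ and $y_4$ know everything gathered at $x_3,x_4$.

\section{\WML\ is solvable in polynomial time}\label{sec:wml}

The algorithm rests on the following normal form.

\begin{theorem}\label{thm:normal}
A multigraph with at least two vertices is label-connected if and only if it has an edge scheme or a square scheme that uses each edge at most once. In the second case, the edges of phases 2--4 can be chosen to form a cycle.
\end{theorem}

We first analyse tight schemes and find a special four-cycle in each of them. In Section~\ref{sec:lift} we reduce arbitrary schemes to tight ones. It matters that the tight schemes may have parallel calls.

\subsection{The structure of tight schemes}

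An \emph{in-tree} is a scheme whose calls form a rooted tree, such that the last call of every non-root vertex is with its parent. An \emph{out-tree} is the reverse of an in-tree. A single vertex is both. Deleting the last call of an in-tree leaves two in-trees, its \emph{halves}, rooted at the ends of that call. The halves of an out-tree are obtained by deleting its first call.

Let $A$ be an in-tree and $B$ an out-tree, neither containing the root of the other. We say that $A$ \emph{serves} $B$ if every vertex of $A$ reaches every vertex of $B$ when $A$ is followed by $B$. In that case both trees have at least one call.

\begin{lemma}\label{lem:serve}
No in-tree serves two vertex-disjoint out-trees, and no out-tree is served by two vertex-disjoint in-trees. If $A$ serves $B$, then the non-root end of the last call of $A$ lies in $B$, and the non-root end of the first call of $B$ lies in $A$.
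\end{lemma}
\begin{proof}
Let $A$ serve $B$, and let $a$ be the non-root end of the last call of $A$. If $a\notin B$, then this call affects no vertex of $B$, so both halves of $A$ serve $B$.

If $A$ serves two disjoint out-trees, one of them avoids $a$ and is therefore served by two disjoint in-trees. By reversal, an out-tree served by two disjoint in-trees yields an in-tree serving two disjoint out-trees. Each step decreases the sum of the numbers of vertices of the trees, so neither configuration exists. The last assertion follows from the first paragraph and its reverse.
\end{proof}

A tight scheme is \emph{irreducible} if every early call is the first call of both its ends, and every late call is the last call of both its ends. A \emph{decomposition} of a scheme is a reordering into three consecutive parts $\cA,\cC,\cB$. Here $\cC$ is an irreducible tight scheme on a vertex set $K$, the part $\cA$ consists of $|K|$ disjoint in-trees rooted at the vertices of $K$, and $\cB$ consists of $|K|$ disjoint out-trees rooted at the vertices of $K$. The part $\cC$ plays the role of the kernels studied by Labahn~\cite{Labahn}.

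\begin{lemma}\label{lem:dec}
\leavevmode
\begin{enumerate}
\item[(a)] Every tight scheme has a decomposition in which $\cA$ and $\cB$ both cover all vertices.
\item[(b)] Suppose that a scheme on $n\ge3$ vertices has at most $2n-5$ calls, and every vertex except possibly $z$ reaches all vertices. Then it has a decomposition in which $\cA$ covers exactly the vertices other than $z$, and $\cB$ covers all vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number $n$ of vertices. Statement (a) is vacuous for $n\le3$.

\smallskip\noindent\emph{Statement (a) for $n-1$ implies (b) for $n$.}
Let $d=zp$ be the first call of $z$. Delete $d$, replace $z$ by $p$ in all other calls, and delete loops. The result $S'$ is a gossip scheme on $n-1$ vertices with at most $2n-6$ calls. So $S'$ is tight and no loop arose. Decompose $S'$ as $\cA,\cC,\cB$. Let $h$ be the last $\cC$-call of $p$ if $p\in K$, and its first $\cB$-call otherwise.

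If $h$ comes before $d$, then all calls of $z$ other than $d$ are $\cB$-calls from $p$ to its children. Reinserting $d$ makes $z$ a child of $p$ in $\cB$, and (b) follows.

Suppose that $d$ comes before $h$. We claim that in $S'$, just before $h$, the vertex $p$ knows no item of two in-trees $A_1,A_2$ of $\cA$. If $p$ has had no $\cC$-call, it knows only items of its own in-tree, and $|K|\ge4$. Otherwise its previous $\cC$-call is not late in $\cC$, so it has not heard from some $k\in K$. The first $\cC$-call of $k$ is also the first of its other end $k'$. Hence $p$ has not heard from $k'$ either, and the in-trees of $k$ and $k'$ prove the claim.

In the original scheme, let $u$ be the vertex of $\{z,p\}$ that is not an end of $h$. At the time of $h$ it knows no item of $A_1$ or $A_2$. Its later calls are $\cB$-calls to children of $p$. Together with the subtrees of these children, they form an out-tree $B$ rooted at $u$. The other vertices of $B$ lie outside $K$ and take part only in $\cA$-calls and calls of $B$. All vertices of $B$ learn all items of $A_1$ and $A_2$. Hence both in-trees serve $B$, contradicting Lemma~\ref{lem:serve}.

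\smallskip\noindent\emph{Statement (b) for $n$ implies (a) for $n$.}
If the scheme is irreducible, take $K=V$. Otherwise, up to reversal, some early call is not the first call of both its ends. A $\preceq$-minimal call $c=zv$ below it is the first call of both its ends, and the next call of one end, say $v$, is early. After deleting $c$, every vertex other than $z$ still reaches all vertices. Apply (b), and put $c$ at the start of $\cA$ with $z$ as a child of $v$.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $g,g'$ be calls with the same ends in a tight scheme, with $g$ coming first. Then $g$ is early and $g'$ is late. In a decomposition as in Lemma~\ref{lem:dec}(a), there is no $\cC$-call $c$ with $c\prec g$ or $g'\prec c$.
\end{lemma}
\begin{proof}
Let $g=uv$. Replace $v$ by $u$ in all calls after $g$ and delete loops, including $g'$. At most $2n-5$ calls remain, and every vertex reaches all vertices other than $v$. By the reverse of Lemma~\ref{lem:dec}(b), the last call $g$ of $v$ belongs to an in-tree of a decomposition. Hence information present at $g$ reaches all vertices of the new scheme. This also holds in the original scheme, since both $u$ and $v$ hold that information after $g$. So $g$ is early.

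In a decomposition of the original scheme, information from a $\cB$-call stays in one out-tree, so no $\cB$-call is early. An early $\cC$-call is also early in $\cC$, so it is the first $\cC$-call of both its ends. Thus no $\cC$-call precedes $g$. The claims on $g'$ follow by reversal.
\end{proof}

\subsection{Finding a good four-cycle}

A vertex set $X$ is \emph{crowded} if it spans at least $2|X|-3$ calls. A crowded set stays crowded when we add a vertex that has two calls to it. A four-cycle is \emph{good} if no crowded set contains all its vertices.

In an irreducible scheme, the first calls of the vertices form a perfect matching, and so do the last calls. We refer to them as \emph{openings} and \emph{closings}. Writing $n=2k$, there remain $2k-4$ \emph{middle} calls. The idea of examining the components of the middle calls is due to Baker and Shostak~\cite{BS}.

\begin{lemma}\label{lem:dich}
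In an irreducible tight scheme, either some vertex has no middle call, or $n=8$ and every vertex has exactly one middle call.
\end{lemma}
\begin{proof}
For an opening $s$, let $D_s$ be the set of middle calls $\succeq s$. The calls $\succeq s$ form a connected spanning subgraph, and they consist of $s$, the $k$ closings and $D_s$. Hence $|D_s|\ge k-2$. Likewise, the set $U_t$ of middle calls $\preceq t$ has size at least $k-2$ for every closing $t$.

The graph of middle calls has $n-4$ edges and thus at least four components. Suppose that none is an isolated vertex, and let $\Gamma$ be one with the fewest edges, say $p\ge1$. By Lemma~\ref{lem:count}, the calls of $\Gamma$ cannot be deleted. So there are an opening $s$ and a closing $t$ such that every chain of calls from $s$ to $t$ uses $\Gamma$.

The middle calls of a chain lie in one component, so $D_s\cap U_t\subseteq\Gamma$. Moreover, $D_s\subseteq\Gamma\cup\Gamma'$ and $U_t\subseteq\Gamma\cup\Gamma''$, where $\Gamma'$ and $\Gamma''$ contain the other ends of $s$ and $t$. A further component is missed by both sets, so
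\[
2k-4\le|D_s|+|U_t|=|D_s\cup U_t|+|D_s\cap U_t|\le(2k-4-p)+p .
\]
Equality holds throughout. Therefore there are exactly four components, with $p,p,p',p'$ edges, where $p+p'=k-2$.

The $i$-th call of a component comes after at most $i+1$ openings in the order $\preceq$. Summing over all middle calls gives
\[
k(k-2)\le\sum_s|D_s|\le p(p+3)+p'(p'+3)=(k-2)(k+1)-2pp' .
\]
Thus $2pp'\le p+p'$, so $p=p'=1$ and $k=4$.
\end{proof}

\begin{lemma}\label{lem:cycle}
Every irreducible tight scheme contains a good four-cycle.
\end{lemma}
\begin{proof}
We distinguish the two outcomes of Lemma~\ref{lem:dich}.

\smallskip\noindent\textbf{Case A.} The scheme is cubic on eight vertices. Every closing must follow all four openings, so it joins two middle calls that follow complementary pairs of openings. Parallel calls or a triangle would make some closing follow at most three openings, so neither occurs.

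If two middle calls follow the same pair of openings, these four calls form a four-cycle. Otherwise both closings at any middle call lead to the same complementary middle call, which again gives a four-cycle. Sets of $4$ and $5$ vertices span at most $4$ and $6$ calls, as there is no triangle. Sets of $6,7,8$ vertices span at most $8,10,12$ calls, as the graph is connected and cubic. So the cycle is good.

\smallskip\noindent\textbf{Case B.} Some vertex $x$ has only an opening $s=xu$ and a closing $t=xr$. Before $t$, the vertex $r$ must know all items except those of $x$ and $u$. It knows neither of these two, since otherwise its previous call would be late. Hence the set $A$ of calls $\preceq t$ other than $s,t$ connects $V\setminus\{x,u\}$ and contains no call $\succeq s$.

There are at least $n-3$ calls in $A$ and at least $n-1$ calls $\succeq s$. Both bounds are therefore exact, and there are no other calls. It follows that $A$ is an in-tree on $V\setminus\{x,u\}$ with root $r$. The calls $\succeq s$ other than $s,t$ form an out-tree $B$ on $V\setminus\{x,r\}$ with root $u$, and $A$ serves $B$. Fix the spanning trees
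\[
T_A=A+s+t,\qquad T_B=B+s+t,
\]
which together contain all calls.

We now repeatedly replace $A$ and $B$ by halves, keeping the following invariant for their roots $r,u$.
\begin{itemize}
\item[$(*)$] $A$ serves $B$; the roots have a common neighbour $x$ that does not lie in both $A$ and $B$; and no crowded set contains both roots.
\end{itemize}
This holds initially. Indeed, a crowded set containing $r,u$ could be assumed to contain $x$. But a set $X$ containing $x,r,u$ spans at most $2(|X|-1)-2$ calls, since $s,t$ lie in both fixed trees. Note also that, at every stage, all $T_B$-calls at non-root vertices of $B$ belong to $B$, and likewise for $A$ and $T_A$.

Let $ra$ be the last call of $A$ and $ub$ the first call of $B$. By Lemma~\ref{lem:serve}, both $a$ and $b$ lie in both trees. If $a=b$, then $rxua$ is a good four-cycle, so assume $a\ne b$. Let $A_1,A_2$ be the halves of $A$, with $b\in A_1$. Let $B_1,B_2$ be the halves of $B$, with $a\in B_2$. The calls $ra$ and $ub$ bring no item of $A_2$ into $B_1$, so $A_2$ serves $B_1$.

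Let $a_1$ be the non-root end of the last call of $A_1$, and let $b_i$ be the non-root end of the first call of $B_i$. We claim that $b=a_1$ or $a=b_2$.

Suppose not. Let $A_1'$ be the half of $A_1$ avoiding $b$, and let $B_2'$ be the half of $B_2$ avoiding $a$. We have $b_1\in A_2$ by Lemma~\ref{lem:serve}. Also $b_2\in A_2$, because otherwise $A_2$ would serve both $B_1$ and $B_2'$. Consequently none of $u,b,b_1,b_2$ knows an item of $A_1'$ after $A$. So the roots of $B_2'$ and of the two halves of $B_1$ know no such item when these three out-trees start. None of the three contains $r$ or $a$, and at most one contains $a_1$. Thus $A_1'$ serves two of them, a contradiction.

By reversal we may assume $b=a_1$, so $b$ is adjacent to the root of $A_1$. If this root is $r$, then $rxub$ is a good four-cycle. Otherwise $A_1$ has root $a$ and $A_2$ has root $r$, and we pass to the pair $(A_2,B_1)$.

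If $B_1$ has root $u$, then $(*)$ persists. If it has root $b$, we take $a$ as the new common neighbour. Suppose that a crowded set $X$ contains $r$ and $b$. We may assume $a\in X$, and then $u\notin X$ by $(*)$. The vertices $r,a,b$ lie in different components of $T_B-u$. Hence $X$ spans at most $|X|-3$ calls of $T_B$ and at most $|X|-1$ calls of $T_A$, a contradiction. So $(*)$ persists here too.

The trees shrink at every step, so the process ends with a good four-cycle.
\end{proof}

\subsection{From tight schemes to arbitrary schemes}\label{sec:lift}

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
Sufficiency is clear. For necessity, let $H$ be a gossip scheme. Partition its vertices into as few \emph{parts} as possible, each inducing a multigraph with two edge-disjoint spanning trees. A singleton qualifies as a part. A call is \emph{inner} if it lies within a part, and \emph{crossing} otherwise. Contracting the parts gives a gossip scheme $Q$ on $q$ vertices.

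Every set $Y$ of at least two parts spans at most $2|Y|-3$ crossing calls. Otherwise Lemma~\ref{lem:nw}, applied to $2|Y|-2$ calls of a minimal violating set, would let us merge its parts.

If $q=1$, then $H$ has two edge-disjoint spanning trees. If $Q$ has $2q-3$ calls, duplicate one of them and apply Lemma~\ref{lem:nw}; this gives two spanning trees of $H$ sharing one edge. In both cases $H$ contains an edge scheme. By Lemma~\ref{lem:count}, the remaining case is that $Q$ is tight.

\smallskip\noindent\emph{Step 1: every part is connected twice in succession.}
Let $X$ be a part with $|X|\ge2$. Let $g$ be the first inner call such that the inner calls up to and including $g$ connect $X$. Let $g'$ be the last inner call such that the inner calls from $g'$ on connect $X$. The inner calls before $g$ leave two components $X_1,X_2$, and those after $g'$ leave two components $X_3,X_4$.

We claim that $g$ comes strictly before $g'$. Otherwise, contract all other parts, and replace $X$ by two vertices that represent $X_1,X_2$ before $g$ and $X_3,X_4$ after $g$. Keep the crossing calls, and one call between the two new vertices at the time of $g$. Every temporal path of $H$ projects to the new scheme, since it can switch between the two vertices at that time. We obtain a gossip scheme with $q+1$ vertices and $2q-3$ calls, contradicting Lemma~\ref{lem:count}.

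The \emph{window} of $X$ is the time strictly between $g$ and $g'$. The components of $X$ formed by the inner calls in the window are its \emph{lines}. A line is \emph{active} if it contains an end of a crossing call in the window.

\smallskip\noindent\emph{Step 2: a tight model.}
Divide the lines of each non-singleton part $X$ into two classes, one of which may be empty. Replace $X$ by two vertices. They represent $X_1,X_2$ before $g$, the two classes during the window, and $X_3,X_4$ after $g'$. Keep the crossing calls, and join the two vertices by calls at the times of $g$ and $g'$.

As in Step~1, temporal paths of $H$ project to the resulting scheme $Q^*$, so it is a gossip scheme. Each non-singleton part adds one vertex and two calls to $Q$. Hence $Q^*$ is tight, say on $q^*$ vertices.

\smallskip\noindent\emph{Step 3: every part has at most two active lines.}
Let $X$ have $j$ active lines. In $Q^*$, let $S$ be the set of ends of calls $\preceq g$, and let $S'$ be the set of ends of calls $\succeq g'$. Neither is the whole vertex set, by Lemma~\ref{lem:parallel} and Observation~\ref{obs:both}.

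Delete these two disjoint sets of calls. They are connected, so they have at least $|S|-1$ and $|S'|-1$ calls. The remaining calls at $X$ lie in its window. Attach each of them to a new vertex representing its line.

Every vertex outside $S$ still reaches every vertex outside $S'$. To see this, project a temporal path of $H$ between the sets they represent. The projection uses no deleted call, since otherwise it would start in $S$ or end in $S'$. Hence it visits $X$ only during the window, and each visit stays in one line.

Now contract one call at each of the $j$ new vertices. This identifies no two old vertices. Lemma~\ref{lem:count} gives
\[
2q^*-4-(|S|-1)-(|S'|-1)-j\ \ge\ (q^*-|S|)+(q^*-|S'|)-4,
\]
that is, $j\le2$.

\smallskip\noindent\emph{Step 4: the square scheme.}
By Step~3, we can choose the classes in Step~2 so that each contains at most one active line. Decompose $Q^*$ as $\cA,\cC,\cB$, and let $Z$ be a good four-cycle of $\cC$ given by Lemma~\ref{lem:cycle}. It is also good in $Q^*$, because every vertex outside $K$ contributes only its two calls to its parents in $\cA$ and $\cB$.

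The two vertices of a part are joined by two calls, so they cannot both lie on $Z$. Thus $Z$ consists of crossing calls and visits four distinct parts. At a non-singleton part, its two calls lie in the window by Lemma~\ref{lem:parallel}, and hence they end in the same line. Name the calls of $Z$ in cyclic order $x_1x_2,\ y_2y_3,\ x_3x_4,\ y_4y_1$, with $x_i,y_i$ in the same part. Then $x_i$ and $y_i$ are joined by a path of inner calls from the window of that part. These four paths and $Z$ form a cycle of $H$.

Since $Z$ is good in $Q^*$, every set $Y$ of parts containing its four parts spans at most $2|Y|-4$ crossing calls. So Lemma~\ref{lem:nw} applies to the multigraph obtained from $Q$ by contracting $Z$, and splits it into two spanning trees. To the first, add a spanning tree of each non-singleton part formed by inner calls up to $g$. To the second, add one formed by inner calls from $g'$ on. We obtain an $\{x_1,\dots,x_4\}$-forest and a $\{y_1,\dots,y_4\}$-forest. They are edge-disjoint from each other and from the cycle, as required.
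\end{proof}

\subsection{The algorithm}

Let $f(U)$ be the least cost of a $U$-forest, which is the cost of a minimum spanning tree after identifying the vertices of $U$. Let $\operatorname{dist}$ denote distance with respect to $w$.

\begin{theorem}\label{thm:alg}
The optimum of \WML\ is the smaller of
\[
\min_{xy\in E}\ \bigl(w(xy)+2f(\{x,y\})\bigr)
\]
and the minimum, over all choices of four edges $x_1x_2,\ x_3x_4,\ y_2y_3,\ y_4y_1$, of
\[
\begin{aligned}
&w(x_1x_2)+w(x_3x_4)+w(y_2y_3)+w(y_4y_1)\\
&\qquad+\sum_{i=1}^4\operatorname{dist}(x_i,y_i)+f(\{x_1,\dots,x_4\})+f(\{y_1,\dots,y_4\}).
\end{aligned}
\]
An optimum labeling can be computed with $O(|E|^4)$ arithmetic operations. Moreover, some optimum labeling has at most three labels on every edge.
\end{theorem}
\begin{proof}
Each expression is the cost of an edge scheme or a square scheme in $G$. Its forests and paths may overlap, because an edge may receive several labels.

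Conversely, apply Theorem~\ref{thm:normal} to the multigraph of calls of any gossip scheme. This yields an edge scheme or a square scheme of no greater cost, and its cost is at least the corresponding expression. It uses an edge of $G$ at most once in each forest and at most once in between, which gives the last claim.

To evaluate the formula, compute all distances and the $O(|E|^2)$ required values of $f$. Then enumerate the $O(|E|^4)$ choices of oriented edges.
\end{proof}

This is consistent with the NP-hardness result of~\cite{GCV}. There the paths and forests must be packed disjointly, whereas here they can be optimized independently.

\section{The Steiner-tree variation of the problem}\label{sec:steiner}

\subsection{A lower bound with costs and terminals}

We first prove a statement about directed acyclic graphs (DAGs). Here \emph{connected} refers to the underlying undirected graph, and every node reaches itself.

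\begin{lemma}\label{lem:dag}
Let $N$ be a DAG with in-degrees at most two and node weights $w$ in $[0,W]$. Let $I,O$ be nonempty sets of nodes such that every node of $I$ reaches every node of $O$. Then there are connected node sets $P\supseteq I$ and $P'\supseteq O$ with
\[
w(P)+w(P')\le w(N)+2W.
\]
\end{lemma}
\begin{proof}
We use induction on the number of nodes and arcs. Let $D(v)$ be the set of nodes reachable from $v$. If $I=\{\sigma\}$, take $P=\{\sigma\}$ and $P'=D(\sigma)$. So let $|I|\ge2$. We may assume that every node lies on a path from $I$ to $O$, and that deleting any arc destroys the hypothesis.

Suppose that a node $v$ has a parent and reaches all of $O$. Delete the set $S$ of its proper ancestors, apply induction to $(I\setminus S)\cup\{v\}$ and $O$, and add $S$ to the first set obtained. Hence we may assume that there is no such node. Then $I$ is exactly the set of sources, and every source has at least two children.

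A node is \emph{private} to a source $\sigma$ if no other source reaches it. Since no arc can be deleted, the private nodes of $\sigma$ form an arborescence. A \emph{branch} of $\sigma$ is a directed path from $\sigma$ in which exactly the last node is not private. Every child of $\sigma$ lies on a branch. Thus:
\begin{itemize}
\item[$(\dagger)$] For every directed path from $\sigma$, some branch of $\sigma$ has no inner node on that path.
\end{itemize}

\smallskip\noindent\emph{Modules.}
Call a set $M$ of at least two sources a \emph{module} if every node reachable both from $M$ and from $I\setminus M$ is reachable from all sources in $M$. The set $I$ is a module. Let $M$ be an inclusion-minimal module, and let $N_M$ consist of the nodes not reachable from $I\setminus M$. Among the components of the graphs $N_M-D(\sigma)$ with $\sigma\in M$, let $X$ be any inclusion-maximal one, arising from $\sigma$. It contains all ancestors of its nodes, and in particular a source.

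Every $\rho\in M\setminus X$ reaches every neighbour of $X$. For neighbours in $N_M$, this holds because $D(\rho)$ avoids $X$ and $X$ is maximal. For other neighbours, it holds because $M$ is a module. A directed path leaving $X$ passes through such a neighbour, so $M\setminus X$ would be a smaller module if it had two elements. Hence $M\setminus X=\{\sigma\}$.

The last node $c$ of every branch of $\sigma$ is a neighbour of $X$. Indeed, $c$ is reachable from $X$, and hence from a neighbour $c'$ of $X$. As $\sigma$ reaches $c'$, the last arc of the branch could be deleted unless $c'=c$.

If $M\ne I$, apply induction to $N-X$, $I\setminus X$ and $O$. The first set obtained contains $\sigma$ and another source, so it contains the last node of a branch of $\sigma$. Adding $X$ keeps it connected, and we are done.

\smallskip\noindent\emph{The remaining case.}
Now $M=I$, so every maximal component as above equals $N-D(\sigma)$ for some source $\sigma$. Call such sources \emph{extreme}. Among all branches of extreme sources, choose a branch $L$ whose inner nodes have the least total weight $\ell$. Let it run from $\sigma$ to $c$, put $X=N-D(\sigma)$, and let $e$ be the parent of $c$ in $X$.

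We construct a connected set $Y\subseteq X$ that contains $e$ and all sources of $X$, and avoids the inner nodes of a branch of some extreme source $\tau\ne\sigma$.

\smallskip\noindent\textbf{Case A.} Every source of $X$ reaches $e$. Let $Y$ be the union of one directed path to $e$ from each of them. For any source $\rho\ne\sigma$, the component of $N-D(\rho)$ containing $\sigma$ extends to a maximal component. This provides an extreme source $\tau\ne\sigma$. Its private nodes occur only on its own path, so $(\dagger)$ applies.

\smallskip\noindent\textbf{Case B.} Some source $\rho$ of $X$ does not reach $e$. Choose it so that the component $Z$ of $X-D(\rho)$ containing $e$ is inclusion-maximal. Let $e'$ be a neighbour of $Z$ in $X$. By maximality, every source in $X\setminus Z$ reaches $e'$. Let $Y$ consist of $Z$ and one directed path to $e'$ from each such source.

The only parents of $c$ are $e$ and its predecessor on $L$. Hence the connected set $Z\cup L$ avoids $D(\rho)$. It therefore lies in $N-D(\tau)$ for an extreme source $\tau$, and $\tau\in X\setminus Z$. Again $(\dagger)$ applies.

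\smallskip
In both cases $w(Y)\le w(X)-\ell$. The sets $P=Y\cup L$ and $P'=D(\sigma)$ satisfy
\[
w(P)+w(P')\le w(X)+w(\sigma)+w(c)+w(D(\sigma))\le w(N)+2W. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:lower}
Let $I,O\subseteq V$ be nonempty. Suppose that every vertex of $I$ reaches every vertex of $O$ in $(G,\lambda)$, and that every labeled edge has cost at most $W$. Then
\[
w(\lambda)\ \ge\ \st(I)+\st(O)-2W .
\]
\end{theorem}
\begin{proof}
Create a node for each call, weighted by its cost. Give each vertex of $I$ a node of weight zero before all calls, and each vertex of $O$ a node of weight zero after all calls. At each vertex of $G$, join consecutive nodes by an arc. The resulting DAG satisfies the hypothesis of Lemma~\ref{lem:dag}. The two connected node sets give connected subgraphs of $G$ containing $I$ and $O$, respectively, of no greater cost.
\end{proof}

An edge scheme on a Steiner tree with $s$ edges uses $2s-1$ labels. Together with the Dreyfus--Wagner algorithm~\cite{DW}, this gives the following.

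\begin{corollary}\label{cor:msl}
For unit costs and $|R|\ge2$, the optimum of \MSL\ is $2\st(R)-1$ or $2\st(R)-2$. A labeling with at most one label more than the optimum can be found in time $3^{|R|}|V|^{O(1)}$.
\end{corollary}

\subsection{The lower bound is attained without short cycles}

\begin{theorem}\label{thm:counter}
For every $\gamma\ge1$ there is an instance $(G,R)$ of \MSL\ with $16$ terminals and girth $4\gamma+4$ whose optimum is $2\st(R)-2$.
\end{theorem}
\begin{proof}
Take the edges $x_1x_2,\ x_3x_4,\ y_2y_3,\ y_4y_1$, and join each $x_i$ to $y_i$ by a path of length $\gamma$. This gives a cycle of length $4\gamma+4$. Put $\alpha=2\gamma+3$. For all $i,j\in\{1,\dots,4\}$, add a terminal $r_{ij}$ and join it to $x_i$ and to $y_j$ by new paths of length $\alpha$. Every cycle through a terminal has length at least $2\alpha$, so the girth is $4\gamma+4$.

Send the item of each $r_{ij}$ to $x_i$, perform phases 2--4 of a square scheme, and then inform each $r_{ij}$ from $y_j$. This connects all terminals with $32\alpha+4\gamma+4$ labels.

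A Steiner tree contains, for every terminal, at least one of its two paths in full. If it contains at least $17$ such paths, it has at least $17\alpha$ edges. Otherwise its part on the cycle is connected and contains $x_i$ or $y_j$ for every pair $i,j$. So this part contains all the $x_i$ or all the $y_j$. In either case these four vertices divide the cycle into arcs of lengths $1,\ 2\gamma+1,\ 1,\ 2\gamma+1$, and connecting them takes $2\gamma+3=\alpha$ edges.

Thus $\st(R)=17\alpha$, attained by attaching every $r_{ij}$ to $x_i$. Our labeling has $34\alpha-2$ labels, which is optimal by Corollary~\ref{cor:msl}.
\end{proof}

The structural lemma in~\cite[Section~4.2]{KMMS} asserts that an even optimum is attained by a labeling that contains a $C_4$. Accordingly, the algorithm given there returns $2\st(R)-1$ on every $C_4$-free graph. Theorem~\ref{thm:counter} contradicts both.

\section{Concluding remarks}

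Theorem~\ref{thm:alg} settles the problem without an age bound when all vertices have to be connected. For terminals, Corollary~\ref{cor:msl} leaves two possible values, and Theorem~\ref{thm:counter} shows that four-cycles do not distinguish them. Can they be distinguished in FPT time with respect to $|R|$? The proof of Theorem~\ref{thm:normal} does not answer this, because Step~1 uses that every vertex both sends and receives.

It would also be interesting to improve the running time in Theorem~\ref{thm:alg}, and to determine the complexity of the analogous problem on directed graphs with arc costs.

\end{document}
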